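# Exact Weak Power-Counting for the Nonlinearly Realized Massive Yang-Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the massive SU(2) Yang-Mills theory with a nonlinearly realized gauge group, the weak power-counting theorem bounds the dimension of the $n$-loop counterterms by $2n+2$. We prove that this bound is attained at every loop order. The saturating counterterm has a pole of the maximal order $n$ in $D-4$ and does not vanish on shell. No change of variables or finite subtraction compatible with the power-counting removes it. Its normalized singlet S-wave coefficient lies between $25/18$ and $(25/18)^n$. For amplitudes involving the background connection or the antifields of the gauge sector, we lower the bound by two units from two loops on. The proof controls the recursion for the leading poles at all orders. It also shows that the leading-logarithm series of the O(4) sigma model has a Landau singularity. For any compact simple gauge group we prove saturation at infinitely many orders.

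## 1 Introduction

The aim of this work is to determine, at every order of the loop expansion, the true degree of divergence of massive Yang-Mills theory without a Higgs field.

The problem is an old one. Cancellations make the one-loop divergences much milder than the unitary gauge suggests [1], and the surviving ones are related to those of the nonlinear sigma model [2]. Bettinelli, Ferrari and Quadri [3] gave a symmetric subtraction scheme valid to all orders, building on Ref. [4]. A local functional equation fixes the amplitudes with Goldstone legs in terms of those without, the *ancestor* amplitudes. The weak power-counting theorem bounds the degree of divergence of the latter.

The one-loop counterterms were computed in Ref. [5]. Later work treated the electroweak group [6], the cohomology of the observables [7] and the renormalization group [8]. In these papers, as in the general framework of Ref. [9], the all-order information on the divergences is an upper bound. It does not exclude further cancellations.

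The leading poles of a nonrenormalizable theory are fixed by one-loop graphs [10, 11]. For massless sigma models, Kivel, Polyakov and Vladimirov turned this fact into a nonlinear recursion [12], which was rederived and generalized in Refs. [13, 14]. It is solvable for the $O(N)$ model at $N=\infty$. For the O(4) model, which is the one relevant here, it has been iterated numerically to 137 loops [13]. The mixing of the partial waves has obstructed its analysis, and the exact solutions reviewed in Ref. [15] concern simplified or two-dimensional versions. We know of no earlier proof that its solution is nonzero at all orders.

We give such a proof and use it to turn the weak power-counting inequality into an equality. In a suitable normalization, crossing acts on the partial waves through $6j$ symbols, and these are uniformly small at high order. This allows an induction showing that the singlet S-wave is positive and dominates all other waves.

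Section 2 recalls the model and Section 3 states the result. Section 4 identifies the graphs that can saturate the bound. Section 5 isolates an invariant part of their counterterms, and Section 6 derives the recursion it obeys. Section 7 completes the proof. Other gauge groups are discussed in Section 8, and Section 9 contains the conclusions. Appendix A bounds the crossing kernel and Appendix B contains the induction.

## 2 Feynman Rules and Subtraction Procedure

We use the Landau gauge formulation of Ref. [3]. Let

$$\Omega=\frac1v(\phi_0+i\tau_a\phi_a),\qquad \phi_0=\sqrt{v^2-\phi_a^2},\qquad F_\mu=i\Omega\partial_\mu\Omega^\dagger .$$

The tree-level vertex functional is $\Gamma^{(0)}=g^{-2}\Lambda^{D-4}\int d^Dx\,(\mathcal L_4+\mathcal L_2)$, with

$$\begin{aligned}
\mathcal L_4={}&-\tfrac14G_{a\mu\nu}G_a^{\mu\nu}+B\,D^\mu[V](A-V)_\mu-\bar c\,D^\mu[V]D_\mu[A]c\\
&+\Theta^\mu D_\mu[A]\bar c+A^{*\mu}D_\mu[A]c-\tfrac12\epsilon_{abc}c^*_ac_bc_c ,\\
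\mathcal L_2={}&\tfrac12M^2(A_{a\mu}-F_{a\mu})^2+\tfrac12\phi_a^*(\phi_0c_a+\epsilon_{abc}\phi_bc_c)+K_0\phi_0 .
\end{aligned}\tag{1}$$

Here $V,\Theta,A^*,c^*,\phi_a^*,K_0$ are external sources. The further source $\phi_0^*$ of Ref. [3] is set to zero. The parameter $v$ can be changed by a rescaling. We take $v=2M/g$, so that $\phi$ is canonically normalized.

The $AA$, $c\bar c$ and $B\phi$ propagators have degree $-2$ at large momentum, and the $BA$ propagator has degree $-1$. The only other propagator is the massless $\phi\phi$ one.

The action with counterterms is $\widehat\Gamma=\Gamma^{(0)}+\sum_{n\ge1}\widehat\Gamma^{(n)}$, where $n$ is the power of $\hbar$. It is obtained by subtracting the poles in $\varepsilon=D-4$ from the 1-PI amplitudes multiplied by $\Lambda^{-\varepsilon}$. We omit the overall factor $\Lambda^\varepsilon$ where it plays no role. The counterterm of a graph is a polynomial in the momenta, of degree at most the superficial degree $d$ of the graph [16].

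We assign the *weights*

$$[\phi]=0,\quad[\partial]=[A]=[V]=[c]=[\bar c]=[\phi_a^*]=1,\quad[B]=[\Theta]=[A^*]=[c^*]=[K_0]=2 .$$

Then $\mathcal L_4$ has weight 4 and $\mathcal L_2$ has weight 2. By Lorentz invariance and ghost number conservation, every monomial of $\widehat\Gamma$ has even weight. If $N$ is the total weight of the external legs, the weak power-counting theorem [3] states that at order $n$ and $D=4$

$$d\le 2n+2-N. \tag{2}$$

A monomial of order $n$ and weight $2n+2$ will be called *maximal*.

We need one more result of Ref. [3], the local functional equation for $\widehat\Gamma$. Let $\Sigma[A,\phi]$ be $\widehat\Gamma$ at $V=A$, with all other variables set to zero. The equation implies that $\Sigma$ is invariant under

$$\delta A_\mu=D_\mu[A]\alpha,\qquad\delta\phi_a=\tfrac12\widehat\phi_0\,\alpha_a+\tfrac12\epsilon_{abc}\phi_b\alpha_c,\qquad\widehat\phi_0=g^2\frac{\delta\widehat\Gamma}{\delta K_0}. \tag{3}$$

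## 3 Exact Weak Power-Counting I

Let $S_{\max}[\phi]=\sum_{n\ge0} S^{(n)}_{\max}$ collect the maximal monomials of $\widehat\Gamma$ that contain only $\phi$. For a local functional $S[\phi]$, let $\mathcal T[S]$ be its four-point vertex at light-like momenta. This is a polynomial in the Mandelstam variables $s,t,u$, and it depends linearly on $S$.

We call a change of the variables $A,\phi$ *admissible* if it has the following properties. It is local, and covariant under the Lorentz group and the unbroken global SU(2). It is the identity at order zero. At order $k$, the variations $\delta\phi$ and $\delta A$ have weights at most $2k$ and $2k-1$ respectively. These are the largest weights that preserve eq. (2) term by term.

**Theorem.**

*(i) For $n\ge2$, a monomial of $\widehat\Gamma^{(n)}$ that contains $V,\Theta,A^*,c^*$ or $\bar c$ has weight at most $2n$.*

*(ii) For every $n\ge1$, the isospin-zero S-wave of $\mathcal T[S^{(n)}_{\max}]$ equals*

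$$\omega_{n+1}\,\frac{g^2s}{2M^2}\left(\frac{g^2s}{32\pi^2M^2\,(D-4)}\right)^{n}+\text{lower poles}, \tag{4}$$

*where*

$$\frac{25}{18}\le\omega_{n+1}\le\Big(\frac{25}{18}\Big)^n . \tag{5}$$

*(iii) For every $n\ge2$ there is an $N_A\in\{2,3,4\}$ such that the counterterm of the ancestor amplitude with $N_A$ gauge legs has a pole of order $n$ whose coefficient has degree exactly $2n+2-N_A$. The same holds for $n=1$ if $A$ and $V$ legs are counted together.*

*(iv) The leading pole in eq. (4) is unchanged by admissible changes of variables. It is also unchanged by the addition of finite counterterms obeying eq. (2).*

## 4 Graphs of Maximal Weight

We first write the power-counting as an identity, in the spirit of Ref. [10].

Call the vertices of $\mathcal L_4$ *gauge vertices*. Any other vertex $v$ comes from $\mathcal L_2$ or from a counterterm. It has an order $k_v\ge0$ and a weight $w_v$, and by induction $w_v\le2k_v+2$.

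Consider a 1-PI graph with $L\ge1$ loops and $I$ internal lines, of which $I'$ are not $\phi\phi$ lines. External $\phi$ legs are allowed. For each line, add the weights of its two ends to the power with which its propagator falls. The result is 2 for a $\phi\phi$ line and 4 for every other line. Hence

$$d+N=4L+\sum_vw_v-2I-2I' .$$

Let $i_v\ge2$ be the number of internal legs of $v$. Let $E$ be the number of ends of non-$\phi\phi$ lines that lie on non-gauge vertices. Gauge vertices do not contain $\phi$, so $2I'=E+\sum_{\rm gauge}i_v$. Euler's relation and $n=L+\sum_v k_v$ then give

$$d+N=2n+2-E-\sum_{\rm gauge}(i_v-2)-\sum_{\rm other}(2k_v+2-w_v). \tag{6}$$

All the subtracted terms are nonnegative. This reproduces eq. (2) and closes the induction.

Equality requires $E=0$. Since the graph is connected, only two cases remain.

- All vertices are gauge vertices with $i_v=2$. Then $n=1$ and there is no external $\phi$.
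- All lines are $\phi\phi$ lines and all vertices are maximal.

By induction on the order, a maximal monomial containing $\phi$ can therefore involve only $\phi,A,c,\phi_a^*,K_0$. For $n\ge2$ only the second case occurs, so the same is true of every maximal monomial. Since weights are even, this proves (i).

If all external legs are $\phi$'s, the second case consists of the graphs built from the vertices of $S_{\max}$ alone. Minimal subtraction acts separately on each degree in the momenta. Thus $S_{\max}$ is the minimally subtracted bare action of the O(4) model

$$S^{(0)}_{\max}=\tfrac12\int d^Dx\,\big[(\partial\phi_0)^2+(\partial\phi_a)^2\big]. \tag{7}$$

## 5 On-Shell Part of the Counterterms

By the equivalence theorem [17], $\mathcal T$ describes the scattering of longitudinal vector bosons at high energy. We do not use this interpretation, and prove directly the invariance that we need.

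### 5.1 Changes of Variables

Let $S[\phi]$ be local and invariant under Lorentz and global SU(2) transformations, with a quadratic kernel that vanishes on the light cone. Consider a local covariant substitution

$$\phi\to\Phi_1(\Box)\phi+\Phi_2(\phi,\phi)+\Phi_3(\phi,\phi,\phi)+\dots,\qquad\Phi_1(0)=1 .$$

The kernel of $\Phi_2$ is $\epsilon_{abc}$ times a scalar function antisymmetric in $p_1,p_2$. At $p_1^2=p_2^2=0$ this function depends only on $p_1\cdot p_2$, so it vanishes. The term $\Phi_3$ enters the four-point vertex multiplied by the quadratic kernel of an external leg, which vanishes too. Finally $\Phi_1=1$ on shell. Hence $\mathcal T[S]$ is unchanged.

Now perform an admissible change of variables. Define the *excess* of a monomial as its weight minus twice its order. At vanishing ghosts, $B$ and sources, all terms of $\widehat\Gamma$ have excess at most 2, except the tree-level $G^2$. That term has excess 4 and contains at least two $A$'s.

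Replacing an $A$ by $\delta A$ lowers the excess by at least 2. Replacing a $\phi$ by $\delta\phi$ does not raise it. So $\delta A$ does not affect $S_{\max}$, and $\delta\phi$ acts on it by a substitution of the above type. This proves the first half of (iv).

A contribution to $\widehat\Gamma^{(n)}$ that involves a finite counterterm comes from at most $n-1$ loops, counting those of subtracted subgraphs. It has no pole of order $n$. This proves the second half.

### 5.2 Ancestor Amplitudes

Fix $\alpha(x)$, and let $F[\alpha]$ be the flat connection of $\exp(i\alpha_a\tau_a/2)$. Integrate the flow (3) backwards for unit time, starting from $(A,\phi)=(F[\alpha],0)$. It ends at a point $(0,\Phi[\alpha])$, and therefore

$$\Sigma\big[0,\Phi[\alpha]\big]=\Sigma\big[F[\alpha],0\big]. \tag{8}$$

Each iteration of the flow equation adds a power of $\alpha$, so $\Phi$ is a local covariant formal series starting with $-v\alpha/2$. The order-$k$ part of $\widehat\phi_0$ has weight at most $2k$, and the same then holds for $\Phi$.

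The term $G^2$ vanishes on both sides of eq. (8). Take the maximal parts and use $-v\alpha/2$ as the field. By Section 5.1,

$$\mathcal T\big[S^{(n)}_{\max}\big]=\mathcal T\Big[\Sigma^{(n)}_{\max}\big[F[\alpha],0\big]\Big]. \tag{9}$$

The right-hand side is linear in the maximal ancestor counterterms of order $n$. Since $F[\alpha]=O(\alpha)$, only those with at most four vector legs contribute. Global SU(2) invariance requires at least two. For $n\ge2$ they do not contain $V$, by (i). Thus (iii) follows from (ii).

## 6 Leading Poles

The recursion of this Section is that of Refs. [12, 13]. We derive it for the counterterms, in the normalization needed for the estimates.

### 6.1 The Pole Equation

Extend eq. (7) to an action $S$, even in $\phi$, by allowing all Lorentz- and SU(2)-invariant monomials with at least two derivatives, with independent coefficients. The bare action is

$$\Lambda^\varepsilon\Big(S+\sum_{n\ge1}\sum_{j=1}^n\varepsilon^{-j}S_{n,j}[S]\Big),$$

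where the $n$-loop term $S_{n,j}$ is homogeneous of degree $1-n$ in $S$. The bare action is independent of $\Lambda$ if $\Lambda\,dS/d\Lambda=-\varepsilon S+\beta$, with $\beta$ free of poles [11]. Denoting by $\nabla$ the gradient with respect to the coefficients, we get

$$\beta+\sum_{n,j}\varepsilon^{-j}\,(n\varepsilon+\beta\cdot\nabla)\,S_{n,j}=0 .$$

This gives $\beta=-\sum_nnS_{n,1}$ and $nS_{n,n}=S_{1,1}\cdot\nabla S_{n-1,n-1}$. Hence $S(\eta)=S+\sum_n\eta^nS_{n,n}$ obeys

$$\frac{dS(\eta)}{d\eta}=S_{1,1}[S(\eta)] . \tag{10}$$

We apply $\mathcal T$ to this equation. Each loop adds two derivatives, so the quadratic counterterms have at least four. An internal line with any number of their insertions is therefore $1/k^2$ plus a polynomial.

The one-loop four-point graphs are a tadpole and three bubbles. An integrand with at most one uncancelled propagator has no term of degree $-4$, and hence no pole. The tadpole thus drops out. So do the terms in the vertices of a bubble that are proportional to an inverse propagator.

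What remains is the scalar bubble times the angular average of the product of two on-shell vertices. With $T=\mathcal T[S]$, and including the symmetry factor,

$$\mathcal T[S_{1,1}]=\frac{1}{16\pi^2}\big(T\circ T+\text{crossed}\big),\qquad(T\circ T')^{ab,cd}=\sum_{e,f}\int\frac{d^2\hat n}{4\pi}\,T^{ab,ef}\,T'^{\,ef,cd}.$$

Here $\hat n$ is the direction of the intermediate pair, and "crossed" denotes the $t$- and $u$-channel images. Starting from eq. (7), write

$$\mathcal T[S(\eta)]=\frac2{v^2}\sum_{p\ge1}\Big(\frac{\eta}{8\pi^2v^2}\Big)^{p-1}\mathcal A_p . \tag{11}$$

The polynomial $\mathcal A_p$ has degree $p$ in $s,t,u$ and belongs to $p-1$ loops. Eq. (10) becomes

$$(p-1)\,\mathcal A_p=\sum_{k+m=p}\big(\mathcal A_k\circ\mathcal A_m+\text{crossed}\big). \tag{12}$$

The tree amplitude of eq. (7) is $(s\,\delta^{ab}\delta^{cd}+\text{crossed})/v^2$. The components of $\mathcal A_1$ with isospin $I=0,1,2$ are therefore $s$, $(t-u)/2$ and $-s/2$.

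### 6.2 Partial Waves

We expand

$$\mathcal A_p^I=s^p\sum_{l=0}^p(2l+1)\,\gamma_{p,l}\,h^I_{p,l}\,P_l\Big(1+\frac{2t}s\Big),\qquad\gamma_{p,l}=\prod_{i=1}^l\frac{p+1-i}{p+1+i}. \tag{13}$$

Only even $I+l$ occur. By eq. (11), formula (4) holds with $\omega_p=h^0_{p,0}$.

Crossing is described by the kernel $R_p$, defined by

$$\gamma_{p,l}\,t^pP_l\Big(1+\frac{2s}t\Big)=\frac{s^p}{p+1}\sum_{j=0}^p(2j+1)\,\gamma_{p,j}\,R_p(j,l)\,P_j\Big(1+\frac{2t}s\Big), \tag{14}$$

and by the isospin matrix

$$C=\begin{pmatrix}1/3&1&5/3\\1/3&1/2&-5/6\\1/3&-1/2&1/6\end{pmatrix}.$$

The product $\circ$ is diagonal in $I$ and $l$. The two crossed channels contribute equally to every allowed wave. With $\kappa=2/(p+1)$, eq. (12) reads

$$\begin{aligned}
\sigma^I_{p,l}&=\frac1{p-1}\sum_{k+m=p}\frac{\gamma_{k,l}\,\gamma_{m,l}}{\gamma_{p,l}}\,h^I_{k,l}\,h^I_{m,l},\\
h^I_{p,j}&=\sigma^I_{p,j}+\kappa\sum_{J,l}C_{IJ}\,(2l+1)\,R_p(j,l)\,\sigma^J_{p,l}.
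\end{aligned}\tag{15}$$

The factors $\gamma_{p,l}$ have been chosen so that

$$R_p(j,0)=(-1)^{p+j},\qquad|R_p(j,l)|\le1 . \tag{16}$$

This is proved in Appendix A.

### 6.3 One and Two Loops

Eq. (14) gives $R_2(j,1)=-1,\frac12,\frac12$ for $j=0,1,2$. The first steps of eq. (15) then yield:

| $p$ | $h^0_{p,0}$ | $h^2_{p,0}$ | $h^1_{p,1}$ | $h^0_{p,2}$ | $h^2_{p,2}$ | $h^1_{p,3}$ |
|---|---|---|---|---|---|---|
| 1 | $1$ | $-1/2$ | $1/2$ | | | |
| 2 | $25/18$ | $5/9$ | $0$ | $5/9$ | $2/9$ | |
| 3 | $25/18$ | $-35/72$ | $25/72$ | $0$ | $-5/24$ | $25/72$ |

As a check, $\frac23(\mathcal A_p^0-\mathcal A_p^2)/s^p$ at $t=0$ equals $2/3$ for $p=2$ and $25/18$ for $p=3$. These are the forward coefficients listed in Ref. [12].

## 7 Exact Weak Power-Counting II

We measure the other waves against the singlet S-wave:

$$y_p=\frac{(-1)^ph^2_{p,0}}{\omega_p},\qquad z^I_p=\max_{l\ge1}\frac{|h^I_{p,l}|}{\omega_p}.$$

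The central estimate is the following. For every $p\ge2$,

$$\frac{25}{18}\le\omega_p\le\Big(\frac{25}{18}\Big)^{p-1}, \tag{17}$$

$$y_p\ge0,\qquad\sqrt{p+1}\;\big(y_p,\,z_p^0,\,z_p^1,\,z_p^2\big)\le(0.85,\ 0.7,\ 0.6,\ 0.4), \tag{18}$$

where the last inequality holds componentwise. Moreover

$$\omega_p\le\tfrac{25}{18}\,\sigma^0_{p,0},\qquad\lim_{p\to\infty}\omega_p/\sigma^0_{p,0}=1 . \tag{19}$$

The proof is in Appendix B. Eq. (17) is eq. (5), so this completes the proof of the Theorem.

In particular, no finite set of local invariants contains the counterterms of all orders, in any admissible variables. Each loop order requires an on-shell structure of a degree that is absent at all lower orders.

### 7.1 The Landau Singularity

In the O(4) model, the leading logarithms of the singlet S-wave sum to [13]

$$\frac{2s}{v^2}\,W(\xi),\qquad W(\xi)=\sum_{p\ge1}\omega_p\,\xi^{p-1},\qquad\xi=\frac{s\,\ln(\Lambda^2/s)}{(4\pi v)^2}.$$

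By eq. (17), the radius of convergence $\xi_*$ of $W$ satisfies $18/25\le\xi_*\le1$. We show that

$$\lim_{\xi\uparrow\xi_*}\,(\xi_*-\xi)\,W(\xi)=1 . \tag{20}$$

The coefficients of $\xi^{p-2}$ in $W'$ and $W^2$ are $(p-1)\omega_p$ and $(p-1)\sigma^0_{p,0}$. By eq. (19), $W'\le\frac{25}{18}W^2$ coefficient by coefficient. By induction, $W^{(j)}\le j!\,(\frac{25}{18})^jW^{j+1}$ in the same sense.

If $W(\xi_*)$ were finite, the Taylor series of $W$ at $\xi_*$ would have a positive radius of convergence. All its terms are positive, so the original series would converge beyond $\xi_*$, which is impossible. Hence $W\to\infty$ as $\xi\uparrow\xi_*$. The limit in eq. (19) then gives $W'/W^2\to1$, and integrating $(1/W)'$ proves eq. (20).

This is a statement about the leading-logarithm series, not about the full amplitude.

## 8 Other Gauge Groups

Replace SU(2) by any compact simple group, with exponential coordinates $\phi$ and vanishing sources. The Goldstone Lagrangian is even in $\phi$, because it is invariant under $\Omega\to\Omega^\dagger$. The derivations of eqs. (6) and (12) are unchanged, with the flavour indices in the adjoint representation. The tree amplitude $\mathcal A_1$ is given by the curvature of the group manifold [14] and is nonzero.

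*For every integer $r\ge0$ there is a loop order $n$, with $r<n\le2r+1$, at which $\mathcal T[S^{(n)}_{\max}]$ has a nonzero pole of order $n$.*

Suppose not, and let $p\le r+1$ be the largest index in this range with $\mathcal A_p\neq0$. Then $\mathcal A_q=0$ for $p<q\le2p$. Eq. (12) at degree $2p$ reduces to

$$\mathcal A_p\circ\mathcal A_p+\text{crossed}=0 .$$

Take the component $ab\to ab$ at $t=0$ and sum over $a,b$. The $s$-channel term is the angular average of $\sum|\mathcal A_p^{ab,ef}|^2$, which is a positive multiple of $s^{2p}$. The $u$-channel term equals it, since $u=-s$. The $t$-channel term has degree $2p$ and contains only waves with $l\le p$. It is therefore divisible by $t^p$ and vanishes. This is a contradiction.

The sign used here is an instance of the positivity of forward one-loop running discussed in Ref. [18].

## 9 Conclusions

For the SU(2) massive Yang-Mills theory, the weak power-counting bound is exact at every loop order. It is saturated by ancestor amplitudes with at most four gauge legs, through poles of maximal order that survive on shell. The amplitudes with $V,\Theta,A^*,c^*$ or $\bar c$ legs obey a stronger bound from two loops on.

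Three questions remain open. For other gauge groups we have proved saturation at infinitely many orders, but not at all of them. We have not shown that the improved bound (i) is optimal. Nor have we considered changes of variables that violate the weak power-counting.

## A Bound on the Crossing Kernel

Put $x=-t/s$. Rodrigues' formula gives

$$x^p=\frac1{p+1}\sum_{j=0}^p(-1)^j(2j+1)\,\gamma_{p,j}\,P_j(1-2x). \tag{21}$$

This is the first part of eq. (16). Evaluating it at $x=0$ and $x=1$, we get for $p\ge1$

$$\sum_{l\ \rm odd}(2l+1)\gamma_{p,l}=\frac{p+1}2,\qquad\sum_{l\ge2\ \rm even}(2l+1)\gamma_{p,l}=\frac{p-1}2 . \tag{22}$$

The connection of the crossing matrix with SL(2) was noticed in Ref. [12]. We use it in the following form. Take four two-component spinors $\zeta_i$, write $(ij)=\det(\zeta_i,\zeta_j)$, and set

$$s=(12)(34),\qquad t=(14)(23),\qquad u=(13)(42).$$

Then $s+t+u=0$. The forms of degree $p$ in $s,t$ are the $p+1$ invariants in the product of four representations of spin $J=p/2$.

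The Casimir operator of the pair 12 is $p(p+1)-(12)\det(\partial_{\zeta_1},\partial_{\zeta_2})$. It acts as

$$s^px^i\ \mapsto\ s^p\big[i(i+1)x^i-i^2x^{i-1}\big]=-s^p\,\frac{d}{dx}\,x(1-x)\,\frac{d}{dx}\,x^i ,$$

which is the Legendre operator. Hence

$$E_l=\sqrt{2l+1}\,\gamma_{p,l}\,s^pP_l(1-2x)$$

is the invariant in which the pair 12 has spin $l$. Let $E'_l$ be obtained from it by $s\leftrightarrow t$. Up to a sign this is the unitary permutation $\zeta_2\leftrightarrow\zeta_4$, so $\|E'_l\|=\|E_l\|$.

By recoupling theory [19], the overlap of the unit vectors along $E_j$ and $E'_l$ has modulus

$$\sqrt{(2j+1)(2l+1)}\;\left|\begin{Bmatrix}J&J&j\\J&J&l\end{Bmatrix}\right| .$$

For $l=0$ this equals $\sqrt{2j+1}/(p+1)$. By eq. (21), the coefficient of $E_j$ in $E'_0$ has the same modulus. All the $E_j$ therefore have the same norm. Comparison with eq. (14) gives

$$|R_p(j,l)|=(2J+1)\left|\begin{Bmatrix}J&J&j\\J&J&l\end{Bmatrix}\right|=(2J+1)\left|\begin{Bmatrix}j&J&J\\l&J&J\end{Bmatrix}\right| .$$

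The last expression is the modulus of an entry of an orthogonal recoupling matrix, with both intermediate spins equal to $J$. It is at most 1.

## B Proof of the Dominance of the Singlet S-Wave

We prove $\omega_p>0$ and eq. (18) by induction on $p$. By Section 6.3, the ratios $(y,z^0,z^1,z^2)$ for $p=1,2,3$ are

$$\big(\tfrac12,0,\tfrac12,0\big),\qquad\big(\tfrac25,\tfrac25,0,\tfrac4{25}\big),\qquad\big(\tfrac7{20},0,\tfrac14,\tfrac3{20}\big). \tag{23}$$

So eq. (18) holds for $p=2,3$. The induction hypothesis implies $0\le y_q\le\frac12$ for all $q<p$.

### B.1 The Inductive Step

Eq. (15) is a sum over pairs $(k,m)$. From the term of each pair we extract the positive factor $\omega_k\omega_m/(p-1)$ and estimate what is left. By symmetry we may take $k\le m$. Put

$$Y=y_ky_m\in[0,\tfrac14],\qquad Z_I=z_k^Iz_m^I .$$

The pair contributes $1$ to $\sigma^0_{p,0}$ and $(-1)^pY$ to $\sigma^2_{p,0}$. The crossing of these two terms is known exactly from $R_p(j,0)$.

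For the waves with $l\ge1$ we use $\gamma_{m,l}\le\gamma_{p,l}$, eq. (16) and eq. (22). Their crossed contribution to any wave of isospin $I$ has modulus at most $\kappa X_I$, where

$$X_I=|C_{I0}|\,\frac{k-1}2\,Z_0+|C_{I1}|\,\frac{k+1}2\,Z_1+|C_{I2}|\,\frac{k-1}2\,Z_2 .$$

The contribution of the pair to $\omega_p$ thus differs by at most $\kappa X_0$ from

$$1+\kappa\Big(\frac{(-1)^p}3+\frac{5Y}3\Big). \tag{24}$$

Since $Y\ge0$, it is at least

$$\Delta=1+\kappa\Big(\frac{(-1)^p}3-X_0\Big).$$

Let $\chi=1$ for even $p$ and $\chi=0$ for odd $p$. The contribution to $(-1)^ph^2_{p,0}$ differs by at most $\kappa X_2$ from $Y+\kappa\big(\frac13+\frac16(-1)^pY\big)$. It therefore lies between $\kappa(\frac13-X_2)$ and

$$Q_y=Y+\kappa\big(\tfrac13+\tfrac16\chi Y+X_2\big).$$

As $\gamma_{k,l}$ decreases with $l$, the contributions to $h^I_{p,j}$ with $j\ge1$ have modulus at most

$$\begin{aligned}
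Q_0&=\gamma_{k,2}Z_0+\kappa\big(\tfrac13+\tfrac53\chi Y+X_0\big),\\
Q_1&=\gamma_{k,1}Z_1+\kappa\big(\tfrac13+\tfrac56(1-\chi)Y+X_1\big),\\
Q_2&=\gamma_{k,2}Z_2+\kappa\big(\tfrac13+\tfrac16\chi Y+X_2\big).
\end{aligned}$$

In every case below we find

$$X_0\le\tfrac25,\qquad X_2\le\tfrac15,\qquad\Delta\ge0.85 . \tag{25}$$

It follows that $\omega_p>0$, $y_p\ge0$ and, componentwise,

$$\big(y_p,z^0_p,z^1_p,z^2_p\big)\le\max_{(k,m)}\ \frac{(Q_y,Q_0,Q_1,Q_2)}{\Delta}. \tag{26}$$

The right-hand side increases with $Y$ and the $Z_I$, so upper bounds may be inserted for them. The tables below come from direct substitution in these formulas, with all entries rounded upwards.

### B.2 The Orders $p=4,5$

The first two rows of the following table use eq. (23). They give

$$\big(y_4,z^0_4,z^1_4,z^2_4\big)\le(0.32,\ 0.28,\ 0.19,\ 0.16), \tag{27}$$

which is used in the third row.

| $(k,m)$ | $Y$ | $X_0,\ X_1,\ X_2$ | $(Q_y,Q_0,Q_1,Q_2)/\Delta$ |
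|---|---|---|---|
| (1,3) | 0.175 | 0.125, 0.0625, 0.0625 | 0.319, 0.277, 0.185, 0.157 |
| (2,2) | 0.16 | 0.048, 0.0374, 0.0288 | 0.284, 0.248, 0.134, 0.142 |
| (1,4) | 0.16 | 0.095, 0.0475, 0.0475 | 0.335, 0.167, 0.237, 0.149 |
| (2,3) | 0.14 | 0.02, 0.01, 0.002 | 0.286, 0.134, 0.174, 0.130 |

Multiplying the last column by $\sqrt5$ for $p=4$ and by $\sqrt6$ for $p=5$ gives eq. (18).

### B.3 The Orders $p\ge6$

For $k\le4$ we use eqs. (23) and (27) for the index $k$, and eq. (18) for the index $m$. With $\mu=(m+1)^{-1/2}$, the bounds are $\mu$ times the following entries.

| $k$ | $Y$ | $X_0,\ X_1,\ X_2$ | $\gamma_{k,2}Z_0,\ \gamma_{k,1}Z_1,\ \gamma_{k,2}Z_2$ |
|---|---|---|---|
| 1 | 0.425 | 0.3, 0.15, 0.15 | 0, 0.1, 0 |
| 2 | 0.34 | 0.1, 0.0734, 0.052 | 0.028, 0, 0.0064 |
| 3 | 0.2975 | 0.4, 0.2, 0.16 | 0, 0.09, 0.012 |
| 4 | 0.272 | 0.543, 0.3205, 0.2565 | 0.056, 0.076, 0.0183 |

For $k\ge5$, and hence $p\ge10$, we use eq. (18) for both indices. We have $(k+1)(m+1)\ge6(p-4)$ and

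$$\frac{k-1}{\sqrt{(k+1)(m+1)}}\le\frac{k-1}{k+1}\le\rho\equiv\frac{p-2}{p+2}.$$

Therefore

$$Y\le\frac{0.7225}{\sqrt{6(p-4)}},\quad X_0\le0.18+0.215\rho,\quad X_1\le0.09+0.149\rho,\quad X_2\le0.09+0.095\rho .$$

The inequality $(1-a)/(1+a)\le e^{-2a}$ gives $\gamma_{k,l}\le e^{-l(l+1)/(k+1)}$. Maximizing over $k$ and using $p+1\le2(m+1)$, we obtain

$$\frac{\sqrt{p+1}\;\gamma_{k,l}}{\sqrt{(k+1)(m+1)}}\le\frac1{\sqrt{e\,l(l+1)}} .$$

Thus for $k\ge5$

$$\sqrt{p+1}\,\big(\gamma_{k,2}Z_0,\ \gamma_{k,1}Z_1,\ \gamma_{k,2}Z_2\big)\le(0.122,\ 0.155,\ 0.040).$$

In all five cases $X_0\le\frac25$, so for even $p$ we may replace $\Delta$ by its lower bound $1-\kappa/15$.

Within each case and at fixed parity, the bounds on $\sqrt{p+1}\,Q$ do not increase with $p$, and the bounds on $\Delta$ do not decrease. Indeed, the only nonconstant factors that occur are

$$\mu,\quad\sqrt{p+1}\,\mu,\quad\frac1{\sqrt{p+1}},\quad\sqrt{\frac{p+1}{p-4}},\quad\frac{\rho}{\sqrt{p+1}},$$

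and their products. All of them decrease with $p$, the last one for $p\ge10$. It is thus enough to evaluate $\sqrt{p+1}\,(Q_y,Q_0,Q_1,Q_2)/\Delta$ at the first even and the first odd value of $p$.

| $k$ | $p$ | even $p$ | odd $p$ |
|---|---|---|---|
| 1 | 6, 7 | 0.80, 0.58, 0.42, 0.33 | 0.83, 0.36, 0.54, 0.32 |
| 2 | 6, 7 | 0.71, 0.53, 0.29, 0.31 | 0.71, 0.33, 0.38, 0.29 |
| 3 | 6, 7 | 0.74, 0.61, 0.46, 0.36 | 0.76, 0.42, 0.57, 0.35 |
| 4 | 8, 9 | 0.69, 0.61, 0.43, 0.35 | 0.71, 0.48, 0.51, 0.34 |
| $\ge5$ | 10, 11 | 0.72, 0.65, 0.48, 0.35 | 0.76, 0.57, 0.58, 0.37 |

Every entry is below $(0.85,\,0.7,\,0.6,\,0.4)$. By eq. (26), this proves eq. (18) for all $p$.

### B.4 Bounds on $\omega_p$

By eqs. (24) and (25), for $p\ge4$

$$\big|\omega_p/\sigma^0_{p,0}-1\big|\le\kappa\big(\tfrac13+\tfrac5{12}+\tfrac25\big)=1.15\,\kappa .$$

So the ratio $\omega_p/\sigma^0_{p,0}$ tends to 1, and it is below $25/18$ for $p\ge5$. It equals $25/18$ for $p=2$ and 1 for $p=3$. For $p=4$ it is at most $1.3$, by eq. (24) and the table of Section B.2. This proves eq. (19).

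Since $\sigma^0_{p,0}$ is the average of the products $\omega_k\omega_m$, the upper bound in eq. (17) follows by induction.

For the lower bound, let $p\ge4$ and assume $\omega_q\ge25/18$ for $2\le q<p$. Then

$$\sigma^0_{p,0}\ge\frac{25}{18}\cdot\frac{2+\frac{25}{18}(p-3)}{p-1}.$$

For $p=4$, both the last fraction and $\Delta$ exceed 1. For $p\ge5$, the fraction is at least $43/36$ and $\Delta\ge0.85$, so their product exceeds 1. Hence $\omega_p\ge25/18$.
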